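\documentclass[reqno,letterpaper,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\renewcommand\Pr{\operatorname{\mathbb P}}
\newcommand\E{\operatorname{\mathbb E}}
\newcommand\floor[1]{\lfloor#1\rfloor}
\newcommand\ceil[1]{\lceil#1\rceil}
\newcommand\eps{\varepsilon}
\newcommand\rr{\tilde r}

\title{Bounds on Online Ramsey Games\\ beyond the Deletion Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We develop an online alteration method for constructing $H$-free graphs. It works in random graphs that are
polynomially larger than those allowed by the alteration theorem of Guo and Warnke, as long as only a polynomially
small fraction of the pairs is probed. This raises the exponent in their lower bound on the online Ramsey
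number~$\rr(H,k)$ for every strictly $2$-balanced graph~$H$ with at least four vertices. We also determine
$\rr(H,k)$ up to logarithmic factors for all cycles and, using recent Ramsey graphs, for all cliques:
$\rr(C_\ell,k)=k^{2+1/\floor{(\ell-1)/2}+o(1)}$ and $\rr(K_s,k)=k^{s+o(1)}$.
\end{abstract}

\section{Introduction}
Random graphs are the classical source of lower bounds on the Ramsey number~$R(H,k)$, the least~$n$ for which
every $H$-free graph on $n$~vertices has an independent set of size~$k$.
In~1961 Erd\H{o}s~\cite{Erdos} treated triangles by \emph{altering} a random graph, and in~1995
Krivelevich~\cite{Kriv} proved $R(H,k)=\Omega((k/\log k)^{m_2(H)})$ in this way. Here, for a graph~$H$ containing a cycle,
\[
m_2(H):=\max_{F\subseteq H:\ v_F\ge3}\frac{e_F-1}{v_F-2},
\]
where $v_F$ and $e_F$ count the vertices and edges of~$F$. The size $k^{m_2(H)}$ is known as the
\emph{deletion threshold}. The \emph{random processes} of Kim~\cite{Kim} and Bohman--Keevash~\cite{BK} gain
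logarithmic factors. For cliques, \emph{finite geometry} does much better: following the work of Mattheus and
Verstraete~\cite{MV} on~$K_4$, in~2026 Brada\v{c}~\cite{Bradac} proved $R(K_s,k)=k^{s-1+o(1)}$ for all~$s$, and two
preprints of OpenAI~\cite{OAI} then determined the power of the logarithm for~$s\ge5$.

Less is known about the \emph{online Ramsey game} of Beck~\cite{Beck} and Kurek--Ruci\'nski~\cite{KR}.
In every turn Builder draws a new edge on an infinite vertex set, and Painter colors it red or blue.
The \emph{online Ramsey number} $\rr(H,k)$ is the least number of turns in which Builder can force a red~$H$ or a
blue~$K_k$. Conlon, Fox, Grinshpun and He~\cite{CFGH} proved $\rr(K_3,k)=\Omega(k^3/(\log k)^2)$ and
$\rr(K_s,k)=O(k^s/(\log k)^{\floor{s/2}-1})$. Guo and Warnke~\cite{GW} refined the alteration method to obtain
\begin{equation}\label{eq:GW}
\rr(H,k)=\Omega\bigl(k\cdot(k/\log k)^{m_2(H)}\bigr)
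\end{equation}
for general~$H$. For some dense graphs, \eqref{eq:GW} is beaten by the random Painter of~\cite{CFGH}, or by
the trivial bound $\rr(H,k)\ge R(H,k)/2$, which now gives $\rr(K_s,k)\ge k^{s-1-o(1)}$. To our knowledge, however, the
exponent of $\rr(H,k)$ has remained open for every cycle and every clique on at least four vertices.

In this paper we take the alteration method \emph{beyond the deletion threshold} in the online setting
(see Section~\ref{sec:tool}). We improve~\eqref{eq:GW} for every graph that contains a cycle, and find the correct
exponent for all cycles and cliques (see Section~\ref{sec:app}). The table summarizes the results, omitting constant
factors and writing $r:=\floor{(\ell-1)/2}$. The upper bounds for $K_3$ and $K_4$ are from~\cite{CFGH}.
\begin{center}\small\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l|l}
$H$ & earlier lower bound & new lower bound & upper bound\\\hline
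strictly $2$-balanced, $v_H\ge4$ & $k^{1+m_2(H)-o(1)}$ in general & $k^{1+m_2(H)+\eps}$ & \\
$C_\ell$, $\ell\ge4$ & $k^{2+1/(\ell-2)-o(1)}$ & $k^{2+1/r}/(\log k)^6$ & $k^{2+1/r}$\\
$K_3$ & $k^3/(\log k)^2$ & $k^3/\log k$ & $k^3$\\
$K_4$ & $k^{7/2-o(1)}$ & $k^4/(\log k)^7$ & $k^4/\log k$\\
$K_s$, $s\ge5$ & $k^{s-1-o(1)}$ & $k^s/(\log k)^{s-1+o(1)}$ & $k^s/(\log k)^{s-3}$
\end{tabular}
\end{center}
Throughout, $H$ is fixed and $k\to\infty$, and \emph{whp} means with probability $1-o(1)$.

\subsection{Online alteration method}\label{sec:tool}
We start from the main tool of~\cite{GW}. Let $H$ be \emph{strictly $2$-balanced}, meaning that every proper subgraph has
smaller~$m_2$. Guo and Warnke take $G_{n,p}$ with $p=C(\log k)/k$ and $n=\floor{c(k/\log k)^{m_2(H)}}$, and delete every
edge that lies in a copy of~$H$. They show that whp each $k$-vertex set loses only a small fraction of its edges.
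This construction breaks down for polynomially larger~$n$, because then almost every edge lies in a copy of~$H$.

In the online game, however, Builder has time to ask about only $kn$ of the $\binom n2$ pairs, so most copies of~$H$ are never
seen. The difficulty is that Builder can search for them adaptively. We counter this by \emph{deciding edges ahead of time}:
once a vertex has attracted many questions, we settle all pairs at that vertex, before Builder can prepare copies of~$H$
around them.

The formal setting is as follows. The graph $G_{n,p}$ on $[n]$ is initially hidden, and an adversary \emph{probes} pairs one
after another. A probe \emph{exposes} the pair, i.e., reveals whether it is an edge, unless it was exposed before. After each
probe, an \emph{alteration rule} may expose further pairs, one at a time. Whenever an edge is exposed, the rule must at once
and irrevocably \emph{keep} or \emph{delete} it. The rule is \emph{$H$-free} if the kept edges never form a copy of~$H$.
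The adversary is any deterministic strategy, and it sees all exposures and decisions. For $K\subseteq[n]$, let $X_K$ be the
number of edges of $G_{n,p}$ inside~$K$, and let $Y_K$ be the number of these that get deleted.

\begin{theorem}[Main alteration tool]\label{thm:tool}
Let $H$ be a strictly $2$-balanced graph with $v_H\ge4$, and let $\eta\in(0,1)$. There is $\eps=\eps(H,\eta)>0$ such that the
following holds for all fixed $\delta\in(0,1)$ and $C\ge C_0(\delta,H)$. Set $p:=C(\log k)/k$, and suppose that either
\begin{itemize}
\item[\rm(a)] $n=\floor{k^{m_2(H)+\eps}}$ and $N=n^{2-\eta}$, or
\item[\rm(b)] $H=C_\ell$, $n=\floor{k^{1+1/r}/(\log k)^6}$ and $N=kn$, where $r:=\floor{(\ell-1)/2}$.
\end{itemize}
Then there is an $H$-free alteration rule for $G_{n,p}$ such that, against any adversary making at most $N$ probes, whp
$Y_K\le\delta\binom k2p$ and $X_K\ge(1-\delta)\binom k2p$ for every $k$-vertex set~$K$.
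\end{theorem}
\noindent
We thus obtain the guarantees of \cite[Theorem~1]{GW} for polynomially larger~$n$, in exchange for a bound on the number of
probes. The upper bounds in Section~\ref{sec:app} imply that (a)~is false for $H=K_3$, and that $n$ in~(b) is optimal up to the
logarithmic factor.

We record some standard estimates (see \cite[Section~2.1]{JLR}). Suppose that certain exposures are \emph{marked}, each one before its
outcome is seen. Then the number $S$ of edges found in the first $M$ marked exposures is stochastically dominated by
$\operatorname{Bin}(M,p)$, and so
\begin{equation}\label{eq:mark}
\Pr(S\ge2Mp)\le e^{-Mp/3}\qquad\text{and}\qquad\Pr(S=M)\le p^M.
\end{equation}
Moreover, in both cases of Theorem~\ref{thm:tool} the maximum degree whp satisfies $\Delta(G_{n,p})\le2np$.

\section{Applications to online Ramsey games}\label{sec:app}
All our Painter strategies use the same \emph{labeling scheme}. Ignoring vertices of low degree is an idea of~\cite{CFGH}
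that is also used in~\cite{GW}. The new point is that Painter chooses each label to fit the edges already colored.

Fix integers $n$ and $1\le L<k$, and a graph $\Gamma$ on $[n]$ that may grow during the game. A vertex~$x$ receives a label
$\phi(x)\in[n]$ at the end of the turn in which its degree reaches~$L$ (two such vertices are handled one after the other).
An edge is \emph{early} if it is drawn while an endpoint is unlabeled, and Painter colors all early edges blue. We \emph{charge}
each early edge between labeled vertices to the endpoint that was labeled last, so at most $L$ edges are charged to each vertex.
As $\phi(x)$, Painter picks an unused label with the fewest $\Gamma$-neighbors among the labels of the current neighbors of~$x$.

In the first $\floor{Ln/4}$ turns at most $n/2$ vertices reach degree~$L$, so at least $n/2$ labels remain unused.
Averaging over these labels shows that, during these turns,
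\begin{equation}\label{eq:label}
\parbox{0.8\textwidth}{at most $\floor{2L\Delta(\Gamma)/n}$ of the edges charged to $x$ are mapped by $\phi$ to pairs that
belong to~$\Gamma$ at the moment when $x$ is labeled.}
\end{equation}
Since $L<k$, all vertices of any $K_k$ in Builder's graph are labeled.

\subsection{General graphs}
Our first application improves \eqref{eq:GW} for every graph~$H$ with a cycle. (For forests, \eqref{eq:GW} is weaker than the
trivial bound~$\binom k2$.)

\begin{theorem}[Online Ramsey game]\label{thm:general}
Let $H$ contain a cycle. If $m_2(H)\neq2$ or $H$ is triangle-free, then there is $\eps=\eps(H)>0$ such that
$\rr(H,k)=\Omega(k^{1+m_2(H)+\eps})$. In the remaining case $\rr(H,k)=\Omega(k^3/\log k)$.
\end{theorem}
\noindent
Some exception is necessary, because $\rr(K_3,k)=O(k^3)$. In the proof, Painter passes Builder's edges on to the alteration rule
and colors the kept ones red. Inside a blue clique every edge of $G_{n,p}$ must then be deleted or early, and we show that there
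are too few edges of either kind.

\begin{proof}
Let $H_0\subseteq H$ be minimal with $m_2(H_0)=m_2(H)$. Then $H_0$ is strictly $2$-balanced and contains a cycle, and
$\rr(H,k)\ge\rr(H_0,k)$. In the first case of the theorem $H_0\neq K_3$, so $v_{H_0}\ge4$. In the remaining case $H\supseteq K_3$,
and the bound follows from Theorem~\ref{thm:clique} below. We may therefore assume that $H$ is strictly $2$-balanced with $v_H\ge4$.

Apply Theorem~\ref{thm:tool}(a) with $\delta:=1/4$, $\eta:=1-1/m_2(H)$ and $C$ large, and note that $N\ge kn$. Set $L:=\floor{k/100}$.
We shall show that
\begin{equation}\label{eq:transfer}
\rr(H,k)>Ln/4 .
\end{equation}
Fix a Builder strategy, and consider the first $\floor{Ln/4}$ turns. Painter acts as the adversary against the alteration rule, and uses
the labeling scheme with $\Gamma$ the graph of all edges exposed so far. When Builder draws an edge $xy$ that is not early, Painter
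probes $\phi(x)\phi(y)$, and colors $xy$ red exactly if this pair is a kept edge. When a vertex~$x$ is labeled, Painter takes the
images of the edges charged to~$x$, marks those that are still unexposed, and then probes them. Each edge of Builder causes at most
one probe, so there are at most $kn\le N$ probes. The red graph embeds into the kept graph, and hence is $H$-free.

Each $k$-set $K\subseteq[n]$ contains at most $kL$ marked pairs. For large~$C$ we have $e^{-kLp/3}\ll n^{-k}$. By~\eqref{eq:mark} and a
union bound, whp each such $K$ contains at most $2kLp$ marked edges. Assume that this holds, along with $\Delta(G_{n,p})\le2np$ and the
conclusion of Theorem~\ref{thm:tool}.

Suppose that $K$ is the label set of a blue~$K_k$. Each edge of $G_{n,p}[K]$ is then the image of a blue edge. If that blue edge is not
early, then its image was deleted. If it is early, then its image is either marked or counted in~\eqref{eq:label}. It follows that
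\[
\tfrac12\tbinom k2p\le X_K-Y_K\le2kLp+k\cdot4Lp\le0.06\,k^2p,
\]
which is false for large~$k$. So Builder's strategy fails with positive probability, and \eqref{eq:transfer} follows.
\end{proof}

\subsection{Cycles}
For $H=C_\ell$ the exponent in~\eqref{eq:GW} is $2+1/(\ell-2)$. Our second application gives the correct one.

\begin{theorem}[Online Ramsey game for cycles]\label{thm:cycle}
Let $\ell\ge4$ and $r:=\floor{(\ell-1)/2}$. Then
\[
\Omega\bigl(k^{2+1/r}/(\log k)^6\bigr)\le\rr(C_\ell,k)\le O\bigl(k^{2+1/r}\bigr).
\]
\end{theorem}
\noindent
For instance, $\rr(C_4,k)=k^{3+o(1)}$, whereas \eqref{eq:GW} gives $k^{5/2-o(1)}$. For the upper bound, Builder carries out the proof
of $R(C_\ell,k)=O(k^{1+1/r})$ by Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{EFRS}, and needs to explore only $O(k)$ neighborhoods to do so.

\begin{proof}
The lower bound is \eqref{eq:transfer}, whose proof applies unchanged with part~(b) of Theorem~\ref{thm:tool} in place of part~(a).

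For the upper bound we use the following fact from~\cite{EFRS}: in a $C_\ell$-free graph, the vertices at distance exactly $i\le r$ from
a given vertex induce an $(\ell-2)$-colorable graph.%
\footnote{Order this layer from left to right in a plane drawing of a breadth-first search tree. Suppose that it contains an increasing path
with $\ell-2$ edges, and let $2j\le2r$ be the largest tree-distance between consecutive vertices of the path. A subpath with $\ell-2j$ edges that
contains such a consecutive pair has its ends at tree-distance~$2j$, which yields a~$C_\ell$. So no such path exists, and we can color each vertex
by the length of the longest increasing path ending there.}
Assume that Painter never creates a red~$C_\ell$. Set $q:=\ceil{(\ell k)^{1/r}}$. Builder starts with a \emph{pool} of $(q+2)\ell k$ vertices, and
plays in rounds. In each round $S_0$ consists of one pool vertex, and for $i=0,1,\dots$ Builder proceeds as follows.
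\begin{itemize}
\item If $|S_i|\ge\ell k$, then he draws all edges among $\ell k$ vertices of~$S_i$ and stops.
\item Otherwise he draws all missing edges from $S_i$ to the pool, and lets $S_{i+1}$ be the set of red neighbors of $S_i$ in the pool outside
$S_0\cup\dots\cup S_i$. If $|S_{i+1}|\le q|S_i|$, then the round ends.
\end{itemize}
Whenever step~$i$ is reached we have $|S_i|\ge q^i$, so only steps $i\le r$ occur. By the fact above, applied to the red graph on the pool, the first
option produces a blue~$K_k$. Likewise, if the round ends in step~$i$, then $S_i$ contains a blue clique~$I$ with $|I|\ge|S_i|/\ell$. Builder then
removes $S_0\cup\dots\cup S_{i+1}$ from the pool. These are at most $(q+2)|S_i|\le(q+2)\ell|I|$ vertices, and $I$ is joined in blue to the whole
remaining pool.

The union of the sets~$I$ is thus a blue clique, and the pool is nonempty as long as this clique has fewer than $k$ vertices. So Builder wins.
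At most $2\ell k$ vertices are joined to the pool before the last round, and at most $2\ell k$ in it. The number of turns is therefore at most
$4\ell k\cdot(q+2)\ell k+(\ell k)^2=O(k^{2+1/r})$.
\end{proof}

\subsection{Cliques}
For cliques, Painter can replace the altered random graph by a fixed Ramsey graph.

\begin{theorem}[Online Ramsey game for cliques]\label{thm:clique}
For every $s\ge3$ we have
\[
\Omega\bigl(k^s/(\log k)^{3s-5}\bigr)\le\rr(K_s,k)\le O\bigl(k^s/(\log k)^{s-3}\bigr).
\]
Furthermore, $\rr(K_3,k)=\Omega(k^3/\log k)$, and $\rr(K_s,k)\ge k^s/(\log k)^{s-1+o(1)}$ for $s\ge5$.
\end{theorem}
\noindent
Only the last assertion depends on the preprints~\cite{OAI}. The upper bound improves that of~\cite{CFGH} for $s\ge5$, and is proved in
Appendix~\ref{apx}. The triangle bound uses a semi-random construction. It thereby answers, for~$K_3$, the question in~\cite{GW} of whether
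such constructions can improve~\eqref{eq:GW}.

\begin{lemma}\label{lem:host}
Let $1\le L<k$, and let $\Gamma$ be a $K_s$-free graph on $[n]$ in which every $k$-set spans more than $k\floor{2L\Delta(\Gamma)/n}$ edges.
Then $\rr(K_s,k)>Ln/4$.
\end{lemma}
\begin{proof}
Painter uses the labeling scheme with the fixed graph~$\Gamma$, and colors an edge red exactly if it is not early and its image lies in~$\Gamma$.
No red $K_s$ arises. If $K$ is the label set of a blue $K_k$ within the first $\floor{Ln/4}$ turns, then all edges of $\Gamma[K]$ are images of early
edges. By~\eqref{eq:label} there are at most $k\floor{2L\Delta(\Gamma)/n}$ of them, a contradiction.
\end{proof}

\begin{proof}[Proof of the lower bounds of Theorem~\ref{thm:clique}]
We use the following known bounds:
\begin{align*}
R(K_{s-1},k)&=O\bigl(k^{s-2}/(\log k)^{s-3}\bigr)&&\text{for $s\ge3$, by \cite{AKS}},\\
R(K_s,k)&=\Omega\bigl(k^{s-1}/(\log k)^{2s-4}\bigr)&&\text{for $s\ge3$, by \cite[Theorem~1.1]{Bradac}},\\
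R(K_s,k)&\ge k^{s-1}/(\log k)^{s-2+o(1)}&&\text{for $s\ge5$, by \cite{OAI}}.
\end{align*}
Let $\Gamma$ be a $K_s$-free graph on $n:=R(K_s,k)-1$ vertices with no independent $k$-set. Its neighborhoods are $K_{s-1}$-free, so
$\Delta(\Gamma)<R(K_{s-1},k)$. Set $L:=\floor{n/(2R(K_{s-1},k))}$. Then $L\to\infty$ by the first two bounds, and $L<k$ because
$n\le(k-1)(\Delta(\Gamma)+1)$. Since $\floor{2L\Delta(\Gamma)/n}=0$, Lemma~\ref{lem:host} gives
\[
\rr(K_s,k)\ge\bigl(\tfrac18-o(1)\bigr)\frac{R(K_s,k)^2}{R(K_{s-1},k)} .
\]
Substituting the known bounds yields the logarithmic exponents $3s-5$ and $s-1+o(1)$.

For triangles we use \cite[Theorem~4]{GWpack}, with a complete host graph. It provides constants $\beta,B>0$ and, for all large~$n$, a
triangle-free graph $\Gamma$ on $[n]$ with at least $\frac12a^2\sqrt{\beta(\log n)/n}$ edges between any two disjoint sets of size
$a:=\ceil{B\sqrt{n\log n}}$. Take $n:=\floor{ck^2/\log k}$, with $c>0$ so small that $2a\le k$. Then every $k$-set spans $\Omega(k\log k)$ edges.
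Neighborhoods are independent, so $\Delta(\Gamma)<k$, and thus $2kL\Delta(\Gamma)/n=O(L\log k)$. Hence Lemma~\ref{lem:host} applies with
$L:=\floor{c'k}$ for a small constant $c'>0$, and gives $\rr(K_3,k)=\Omega(k^3/\log k)$.
\end{proof}

\section{Proof of main alteration tool Theorem~\ref{thm:tool}}\label{sec:proof}
Call an exposed pair \emph{closed} if it forms a copy of~$H$ together with edges that were exposed before it. In both cases of
Theorem~\ref{thm:tool}, our rule deletes an edge exactly if it is closed. This rule is $H$-free, since the last exposed edge of any copy of~$H$
is closed. In case~(b) the rule makes no exposures of its own. In case~(a) set $D:=\ceil{\sqrt N}$. As soon as a vertex has been in $D$ probes, the
rule \emph{promotes} it, which means that it exposes all remaining pairs at this vertex, one at a time (two such vertices are promoted one after
the other).

The whole task is to show that closed pairs cannot accumulate in a $k$-set.

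\begin{lemma}\label{lem:closed}
For a suitable $\eps=\eps(H,\eta)\in(0,1)$ and any fixed $c,C>0$, in both cases whp every $k$-set contains at most $ck^2$ closed pairs.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:tool}, assuming Lemma~\ref{lem:closed}]
Set $M:=\floor{\frac\delta2\binom k2}$. Whether a pair is closed is known before its outcome is seen. So for a fixed $k$-set~$K$ we may mark the
closed pairs inside~$K$. By~\eqref{eq:mark}, the first $M$ of them contain more than $\delta\binom k2p$ edges with probability at most $e^{-Mp/3}$.
Chernoff's bound also gives $\Pr(X_K<(1-\delta)\binom k2p)\le e^{-\delta^2\binom k2p/2}$. Since $n\le k^{m_2(H)+1}$, both probabilities are
$o(n^{-k})$ for $C\ge C_0(\delta,H)$. A union bound over~$K$ and Lemma~\ref{lem:closed} finish the proof.
\end{proof}

In case~(a), we shall see that a $k$-set with many closed pairs contains many grids of closed pairs whose copies of~$H$ overlap in a regular
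pattern. Strict $2$-balancedness makes all patterns but one too rare in~$G_{n,p}$. In the remaining pattern the copies are as disjoint as possible.
Such grids do exist in $G_{n,p}$, but the promotions prevent the adversary from finding one in time.

\begin{proof}[Proof of Lemma~\ref{lem:closed} in case~(a)]
Write $m:=m_2(H)$. Our assumptions on $H$ give $m=(e_H-1)/(v_H-2)>1$. For $J\subseteq V(H)$, let $e(J)$ be the number of edges of~$H$ inside~$J$, and set
\[
f(J):=m(v_H-|J|)-(e_H-e(J))=e(J)-1-m(|J|-2).
\]
By strict $2$-balancedness there is $\gamma\in(0,\eta]$ such that
\begin{equation}\label{eq:f}
f(J)\le0\ \text{ if }|J|=2,\qquad\text{and}\qquad f(J)\le-\gamma\ \text{ if }3\le|J|<v_H.
\end{equation}
Taking $|J|=v_H-1$ shows that every degree in $H$ exceeds~$m$, so $H$ has minimum degree at least two. Set $\eps:=\gamma/(10v_H)$, and fix an integer
$t>3v_H(m+1)/\gamma$. Then
\begin{equation}\label{eq:aux}
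n^{v_H-|J|}p^{e_H-e(J)}\le k^{f(J)+\gamma/10+o(1)}\qquad\text{and}\qquad n^{v_H}k^{-\gamma t/3}=o(1).
\end{equation}

For each closed pair we fix a \emph{witness}. This is an injection $\psi:V(H)\to[n]$ that maps some edge $ab$ of~$H$ to the pair, and maps all other edges
of~$H$ to edges exposed earlier. We call $\psi(a),\psi(b)$ its \emph{roots}. Its \emph{root pairs} are the images of the edges other than $ab$ that meet
$\{a,b\}$, so each root pair contains exactly one root.

\begin{claim}\label{cl:first}
The root pair of a witness that is exposed first is among the first $3D$ pairs exposed at its root.
\end{claim}
\begin{proof}
At most $2N/D\le2D$ vertices are ever promoted. Hence at most $D+2D$ pairs are exposed at any vertex before its own promotion begins. So it suffices to
show that some root pair is exposed before the promotion of either root begins.

Let $x,y$ be the roots. If neither is promoted, then we are done. Otherwise say that $x$ is promoted first. By the minimum degree condition, there is a root
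pair $yz$ with $z\ne x$. It is exposed before $xy$, and so before the promotion of~$x$ ends. That promotion only exposes pairs containing~$x$, so $yz$ is
exposed before it begins.
\end{proof}

A \emph{pattern} consists of an edge $ab$ of~$H$ and a partition $V(H)=W\cup A\cup B\cup Z$ with $a\in A$ and $b\in B$, where $W$ and $Z$ may be empty.
A \emph{grid} with this pattern is a family of witnesses $(\psi_{ij})_{i,j\in[t]}$, each mapping $ab$ to its closed pair, such that
$\psi_{ij}(u)=\psi_{i'j'}(u')$ holds precisely when $u=u'$ and one of the following applies:
\[
u\in W;\qquad u\in A\text{ and }i=i';\qquad u\in B\text{ and }j=j';\qquad u\in Z\text{ and }(i,j)=(i',j').
\]

\begin{claim}\label{cl:grid}
There is a constant $c'>0$ such that, if $k$ is large and some $k$-set contains more than $ck^2$ closed pairs, then some pattern has at least $c'k^{2t}$ grids.
\end{claim}
\begin{proof}
By the pigeonhole principle, $\Omega(k^2)$ of these closed pairs have witnesses that use the same edge~$ab$. Considering a random partition
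$[n]=\bigcup_{u\in V(H)}V_u$, we find one for which $\Omega(k^2)$ of these witnesses satisfy $\psi(u)\in V_u$ for all~$u$. Their closed pairs form a bipartite
graph between $V_a$ and~$V_b$ with at most $k$ vertices and $\Omega(k^2)$ edges. By convexity, it contains $\Omega(k^{2T})$ copies of $K_{T,T}$ for every fixed~$T$.

Rado's canonical Ramsey theorem~\cite{Rado} states that for every~$j$, any coloring of the edges of a sufficiently large complete bipartite graph, with any
number of colors, contains a $K_{j,j}$ of one of four types: all colors are equal; two edges have equal colors exactly when they share their left end; the same holds
for the right end; or all colors are distinct. These types pass to complete bipartite subgraphs. For each $u\in V(H)$ in turn, we apply the theorem to the coloring
of closed pairs by~$\psi(u)$. If $T=T(t,H)$ is large, this finds a grid in each of our copies of~$K_{T,T}$. Each grid arises from at most $k^{2T-2t}$ copies, and there
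are $O(1)$ patterns.
\end{proof}

It remains to show that each pattern whp has fewer than $c'k^{2t}$ grids. Call an edge of $H-ab$ \emph{private} if it meets~$Z$ or joins $A$ to~$B$. In a grid, each
private edge has $t^2$ different images, each edge inside~$W$ has one, and each other edge of $H-ab$ has~$t$. All these images are distinct edges of~$G_{n,p}$. In the
first two cases we simply count the resulting labeled subgraphs of~$G_{n,p}$.

\smallskip\noindent\emph{Case 1: there is a private edge, and $Z\neq V(H)\setminus\{a,b\}$.}
Let $e^*\ge1$ be the number of private edges. If $Z=\emptyset$, then $n^{|Z|}p^{e^*}\le p$. Otherwise $J:=V(H)\setminus Z$ satisfies $3\le|J|<v_H$ and
$e^*\ge e_H-e(J)$, so \eqref{eq:f} and \eqref{eq:aux} apply. Either way $n^{|Z|}p^{e^*}\le k^{-\gamma/2}$. The expected number of grids is thus at most
$n^{v_Ht}k^{-\gamma t^2/2}=o(1)$.

\smallskip\noindent\emph{Case 2: there is no private edge.}
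Then $Z=\emptyset$, and $ab$ is the only edge between $A$ and~$B$. We claim that $f(W)\le1-\gamma$. For $|W|\ge2$ this follows from~\eqref{eq:f}.
If $|W|=1$, then one of $A\cup W$ and $B\cup W$ has at least three vertices, because $v_H\ge4$. Hence \eqref{eq:f} gives
\[
m(v_H-2)=e_H-1=e(A\cup W)+e(B\cup W)\le2+m(v_H-3)-\gamma,
\]
and so $f(W)=m-1\le1-\gamma$. Finally, $W=\emptyset$ cannot occur. Indeed, the minimum degree would force $|A|,|B|\ge2$, and then
$m(v_H-2)=e(A)+e(B)\le2+m(v_H-4)$ would contradict $m>1$. By~\eqref{eq:aux}, the expected number of grids is therefore at most
\[
n^{|W|}\bigl(n^{v_H-|W|}p^{e_H-1-e(W)}\bigr)^t\le n^{v_H}k^{(2-\gamma/2)t}=o(k^{2t}),
\]
and Markov's inequality completes this case.

\smallskip\noindent\emph{Case 3: $Z=V(H)\setminus\{a,b\}$.}
Let $F:=H[Z]$, let $\rho:=e_H-1-e_F$ be the number of root pairs of a witness, and set $\mu:=n^{v_H-3}p^{e_F}$. Call a graph \emph{typical} if, for each $u\in Z$
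and each vertex~$z$, it admits at most $k^\eps\mu$ embeddings of~$F$ that map $u$ to~$z$.

We first check that $G_{n,p}$ is whp typical (cf.~\cite{Spencer}). Let $Q$ count these embeddings for given $u$ and~$z$, and fix an integer~$j$. We expand $\E Q^j$
as a sum over $j$-tuples of injections, chosen one at a time. Let $J\ni u$ be the set of vertices that the next injection maps to $z$ or into earlier images.
The choices with a given~$J$ contribute a factor $O(n^{|Z|-|J|}p^{e_F-e(J)})$. This is $O(\mu)$, since $e(J)\le m(|J|-1)$ by~\eqref{eq:f}, and $np^m\ge1$.
Hence $\E Q^j=O(\mu^j)$, and $\Pr(Q>k^\eps\mu)=O(k^{-\eps j})=o(1/n)$ for large~$j$. A union bound over $u$ and $z$ now suffices.

Next we count each potential witness at the moment when it is first touched, in the spirit of the weighting argument in \cite[Section~2]{CFGH}.
Fix distinct vertices $x_1,\dots,x_t,y_1,\dots,y_t$, and let $G'$ be obtained from $G_{n,p}$ by removing them. Condition on~$G'$, and assume that it is typical.
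The pairs that meet the removed vertices are still independent, so \eqref{eq:mark} applies to them.

A \emph{candidate} for the cell $(i,j)$ is an embedding of $F$ into~$G'$, extended by $a\mapsto x_i$ and $b\mapsto y_j$. It is \emph{born} when, for the first time,
one of its $\rho$ root pairs is about to be exposed. It is \emph{eligible} if this pair is among the first $3D$ pairs exposed at its root. By typicality, each cell has
at most $M:=\floor{6Dv_Hk^\eps\mu}$ eligible candidates. We number them in order of birth, breaking ties by a fixed order.

Fix one number in $[M]$ for each cell. The candidates with these numbers become known before any of their root pairs is exposed, so we may mark the exposures of all
their root pairs. By~\eqref{eq:mark}, the probability that these are $\rho t^2$ distinct exposed edges is at most $p^{\rho t^2}$. On the other hand, consider a grid
whose witness $\psi_{ij}$ has roots $x_i,y_j$ for all $i,j$. Its witnesses are eligible candidates by Claim~\ref{cl:first}, and their root pairs are $\rho t^2$ distinct
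exposed edges. So such a grid exists with conditional probability at most $(Mp^\rho)^{t^2}$. Since $D/n=O(n^{-\eta/2})=O(k^{-\gamma/2})$, we have
\[
Mp^\rho\le6v_H\,\frac Dn\,k^\eps\,n^{v_H-2}p^{e_H-1}\le k^{-\gamma/2+\eps v_H+o(1)}\le k^{-\gamma/3}.
\]
If $G_{n,p}$ is typical, then so is~$G'$. Summing over the choices of the roots, the probability that $G_{n,p}$ is typical and a grid exists is at most
$n^{2t}k^{-\gamma t^2/3}=o(1)$.
\end{proof}

For cycles no promotions are needed, because \emph{every} subgraph of $G_{n,p}$ with $O(knp)$ edges closes few pairs in each $k$-set. We prove this by splitting
walks according to degrees. For even cycles a parity argument then saves a further factor~$\sqrt{n/k}$.

\begin{proof}[Proof of Lemma~\ref{lem:closed} in case~(b)]
Let $\Gamma$ be the final graph of exposed edges, and set $d:=n/k>1$. Let $e(S,S')$ count the pairs $(x,y)\in S\times S'$ with $xy\in\Gamma$. For some
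$\Lambda=O(\log k)$, whp all sets $S,S'\subseteq[n]$ satisfy
\begin{equation}\label{eq:unif}
e(S,S')\le\Lambda\cdot\min\Bigl\{n,\ d\min\{|S|,|S'|\},\ \max\bigl\{|S||S'|/k,\,|S|,\,|S'|\bigr\}\Bigr\}.
\end{equation}
Indeed, whp $\Gamma$ has at most $2knp$ edges by~\eqref{eq:mark}, and maximum degree at most $2np$. This gives the first two bounds. For the third, a binomial variable
exceeds a number $z$ that is at least seven times its mean with probability at most~$e^{-z}$ (see \cite[Corollary~2.4]{JLR}). We apply this to the number of edges of
$G_{n,p}$ between nonempty sets $S$ and~$S'$, with $z:=7|S||S'|p+3(|S|+|S'|)\log n$, and take a union bound.

Assume~\eqref{eq:unif}, fix a $k$-set~$K$, and set $h:=\ell-1$, so that $r=\floor{h/2}$. Let $\mathbf A$ be the adjacency matrix of~$\Gamma$. The number of closed pairs
in~$K$ is at most the number $w:=\mathbf 1_K^{\mathsf T}\mathbf A^h\mathbf 1_K$ of walks of length~$h$ from $K$ to~$K$. For a set~$S$, let $S^{(j)}$ consist of the vertices
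that have at least $2^j$ and fewer than $2^{j+1}$ neighbors in~$S$. Then, coordinatewise,
\[
\mathbf A\mathbf 1_S\le\sum_{j\ge0:\ S^{(j)}\neq\emptyset}\frac{2e(S,S^{(j)})}{|S^{(j)}|}\,\mathbf 1_{S^{(j)}},
\]
and the sum has $O(\log k)$ terms. Applying this $h-1$ times, we find nonempty sets $S_0,\dots,S_h$ with $S_0=S_h=K$ such that
\[
w\le O\bigl((\log k)^{h-1}\bigr)\cdot\frac{\prod_{i=1}^he(S_{i-1},S_i)}{\prod_{i=1}^{h-1}|S_i|}.
\]
Write $|S_i|=kd^{x_i}$, so that $x_0=x_h=0$. By~\eqref{eq:unif} we have $e(S_{i-1},S_i)\le\Lambda kd^{g(x_{i-1},x_i)}$, where
\[
g(x,y):=\min\bigl\{1,\ 1+\min\{x,y\},\ \max\{x+y,x,y\}\bigr\}.
\]
Setting $\sigma_i:=1+x_{i-1}+x_i-2g(x_{i-1},x_i)$, we obtain
\begin{equation}\label{eq:walk}
w\le O\bigl((\log k)^{2h-1}\bigr)\cdot k\,d^{(h-\sigma_1-\dots-\sigma_h)/2}.
\end{equation}

If $x,y\ge0$, then $g(x,y)\le\min\{1,x+y\}$. Otherwise $g(x,y)\le\min\{1+\min\{x,y\},\max\{x,y\}\}$. So for each~$i$ we have
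\[
\sigma_i\ge|x_{i-1}+x_i-1|\qquad\text{or}\qquad\sigma_i\ge\bigl||x_{i-1}-x_i|-1\bigr|.
\]
In particular $\sigma_i\ge0$, and $x_i$ lies within $\sigma_i$ of one of the four numbers $\pm x_{i-1}\pm1$. By induction, $x_i$ lies within $\sigma_1+\dots+\sigma_i$ of an
integer with the same parity as~$i$. For odd~$h$, the condition $x_h=0$ thus forces $\sigma_1+\dots+\sigma_h\ge1$. For either parity of~$h$, the exponent of~$d$
in~\eqref{eq:walk} is therefore at most~$r$. Using $d^r\le k/(\log k)^{6r}$ and $2h-1\le4r+1<6r$, we conclude that $w=o(k^2)$, uniformly in~$K$.
\end{proof}

\section{Extensions}
By monotonicity, our results determine the exponent for further graphs. Suppose that $H$ contains $C_3$ or~$C_4$, and that $H-u$ is a forest for some vertex~$u$.
An example is $K_{2,t}$ with $t\ge2$. Then $\rr(H,k)=k^{3+o(1)}$. The lower bound comes from Theorems~\ref{thm:cycle} and~\ref{thm:clique}. For the upper bound,
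Builder follows the last paragraph of Appendix~\ref{apx} with $R(H-u,k)=O(k)$ in place of $n_{s-1}$, and draws all edges inside a red neighborhood of this size
if one appears.

Logarithmic gaps remain in Theorems~\ref{thm:cycle} and~\ref{thm:clique}. The simplest open case is the triangle, where the order of $\rr(K_3,k)$ now lies between
$k^3/\log k$ and~$k^3$. We also note that Theorem~\ref{thm:tool} needs most pairs to stay unprobed. It therefore gives no new bound on $R(H,k)$, nor on the
Ramsey, Paper, Scissors numbers that are also studied in~\cite{GW}.

\appendix
\section{Appendix: Upper bound on $\rr(K_s,k)$}\label{apx}
As in~\cite{CFGH}, we combine the Erd\H{o}s--Szekeres argument with a result of Ajtai, Koml\'os and Szemer\'edi~\cite{AKS}. We use it in the following form:
a triangle-free graph with $t$ vertices and average degree at most $d\ge2$ has an independent set of size $\Omega(t(\log d)/d)$.

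Set $n_1:=1$, $n_2:=k$, and $n_j:=\ceil{Bn_{j-1}k/\log k}$ for $j\ge3$, where $B$ is a large constant. Set $t:=\ceil{k^{1.1}}$. We show by induction on~$j$ that, inside
any given set of $n_j$ vertices, Builder can force a red~$K_j$ or a blue~$K_k$ in $O(tn_j)$ turns. This is clear for $j\le2$.

For $j\ge3$ let $d:=3tn_{j-1}/n_j=k^{0.1+o(1)}$. Builder selects $t$ vertices one after another, and joins each to the whole set. He always selects a vertex that has at most
$d$ red edges to the selected vertices and forms no red triangle with two of them. If a selected vertex has $n_{j-1}$ red neighbors, or if the ends of a red edge between
selected vertices have $n_{j-2}$ common red neighbors, then he wins by induction. Otherwise at most
\[
t+tn_{j-1}/d+td\,n_{j-2}=\bigl(\tfrac13+o(1)\bigr)n_j
\]
vertices are unavailable, so the selection can continue. In the end, the red graph on the $t$ selected vertices is triangle-free and has average degree at most~$2d$.
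These vertices thus contain a blue clique of size $\Omega(t(\log d)/d)=\Omega(Bk)$, which is at least $k$ for large~$B$. This completes the induction.

Finally, Builder takes a pool of $kn_{s-1}$ vertices, and repeatedly joins one pool vertex to all the others. If this vertex has $n_{s-1}$ red neighbors in the pool, then he wins
inside that neighborhood. Otherwise he removes the vertex and its red neighbors from the pool. After $k$ such steps the chosen vertices form a blue~$K_k$. In either case he uses
$O(k^2n_{s-1})=O(k^s/(\log k)^{s-3})$ turns, as claimed in Theorem~\ref{thm:clique}.\qed
\end{document}
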